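\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\ga}{\gamma}
\newcommand{\ds}{\dot{\Sigma}}
\newcommand{\czm}{\mu_{CZ}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\DeclareMathOperator{\ind}{ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Cylinders in contact homology:\\ Regularity from the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Nelson's regularity and compactness theorems for pseudoholomorphic cylinders in the symplectization of a contact 3-manifold. To each element of the cokernel of the linearized operator we attach a real function which obeys the maximum principle. This forces the cokernel of a multiply covered cylinder to come from the underlying simple cylinder. Hence, for generic $J$, nontrivial cylinders of every index are regular. The argument needs no immersion theorem, normal operator, or winding estimate. Compactness follows from one index inequality, applied along a single path in the limiting building.
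\end{abstract}

\tableofcontents

\section{Motivation and results}\label{intro}

The differential of cylindrical contact homology \cite{EGH} counts index 1 cylinders in a symplectization, and one proves that it squares to zero by studying the ends of the moduli spaces of index 2 cylinders. Multiple covers interfere twice. A generic almost complex structure is only guaranteed to make somewhere injective curves regular, and branched covers of low index may appear when cylinders break. Nelson \cite{Ne} overcame both problems in dimension 3. She proved regularity for dynamically convex contact forms, and compactness for forms which are dynamically separated or have no contractible Reeb orbits. In this paper we reprove both theorems by more elementary means.

\begin{remark}[Relationship to earlier proofs]
The closest work besides \cite{Ne} is that of Momin \cite[\S 2.3]{Mo} and Hutchings--Nelson \cite{HN}. All three obtain regularity in the same three steps.
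\begin{itemize}
\item The index of a cover is estimated by iterating Conley--Zehnder indices.
\item The cylinder is shown to be immersed, using either the genericity theorem of Hutchings--Taubes \cite{HT} or the winding inequality of Hofer--Wysocki--Zehnder \cite{HWZ2}.
\item Automatic transversality \cite{We10} is applied. Even its streamlined form \cite[Lemma 4.1]{HN} rests on the normal operator and on the winding of asymptotic eigenfunctions.
\end{itemize}
We use none of these steps. We prove regularity first, for all indices at once, and the index bound comes out as a consequence.

For compactness, \cite{Ne} and \cite[\S 2]{HN} estimate the index separately for covers of trivial cylinders, of nontrivial cylinders, and of other curves. They then classify buildings by two inductions on the number of levels. Such a classification has recently been carried out for weakly convex forms in \cite{OS}. Our proof has no induction, and it never estimates the index of the parts of a building which cap off contractible orbits.
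\end{remark}

\noindent\textbf{Organization of the article.} The remainder of this section states the results. Section \ref{background} lists the foundational facts that we use. Regularity is proved in Section \ref{potentials} and compactness in Section \ref{buildings}.

\subsection{Cylinders and dynamically separated forms}

Throughout, $\alpha$ is a nondegenerate contact form on a closed 3-manifold $M$, with contact structure $\xi$ and Reeb vector field $R$. Let $\tau$ be the $\R$-coordinate on $W=\R\times M$. An almost complex structure $J$ on $W$ is \textbf{$\alpha$-compatible} if it is $\R$-invariant, sends $\pa_\tau$ to $R$, and restricts to a $d\alpha$-compatible complex structure on $\xi$.

A \textbf{curve} is a nonconstant $J$-holomorphic map $u\colon\ds\to W$ of finite Hofer energy. Here $\ds$ is a closed connected Riemann surface $\Sigma$ minus finitely many punctures, none of them removable. A \textbf{cylinder} is a genus 0 curve with one positive and one negative end. It is \textbf{trivial} if it is $\R\times\ga$ for a Reeb orbit $\ga$, which may be multiply covered. We write $\M_d(x;z)$ for the space of index $d+1$ cylinders from $x$ to $z$, modulo reparametrization and translation, and $\overline{\M}_d(x;z)$ for its closure in the space of buildings of \cite{BEHWZ}. The word \textbf{generic} refers to the comeager set of $J$ in fact (F3) below.

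\begin{definition}[Nelson \cite{Ne}]
Suppose that $c_1(\xi)=0$, and compute Conley--Zehnder indices in a fixed global trivialization of $\xi$. The form $\alpha$ is \textbf{dynamically separated} if, for every simple orbit $\ga$ and every free homotopy class, the iterates $\ga^{k_1},\ga^{k_2},\dots$ lying in that class, with $k_1<k_2<\cdots$, satisfy:
\begin{itemize}
\item[(I)] $\czm(\ga^{k_1})\geq1$, and $3\leq\czm(\ga^{k_1})\leq5$ if the class is trivial;
\item[(II)] $\czm(\ga^{k_{i+1}})=\czm(\ga^{k_i})+4$.
\end{itemize}
\end{definition}

We need only two consequences of this definition.
\begin{itemize}
\item[(S1)] Every contractible orbit has $\czm\geq3$.
\item[(S2)] If $\ga$ is simple, $k>l$, and $\ga^k$ is freely homotopic to $\ga^l$, then $\czm(\ga^k)-\czm(\ga^l)\geq4$.
\end{itemize}
A form which is \textbf{dynamically separated up to action $A$} in the sense of \cite{Ne} satisfies (S1) and (S2) for orbits of action less than $A$.

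\subsection{The main results}

We keep the labels of \cite{Ne}, where Condition (C) is the hypothesis (S1).

\begin{theorem}[Conditions (A) \& (B)]\label{AB}
Let $\alpha$ be any nondegenerate contact form on a closed 3-manifold, and let $J$ be generic.
\begin{itemize}
\item[\em (A)] Every nontrivial cylinder is regular, whatever its covering multiplicity. In particular, all cylinders of index 1 and 2 are regular.
\item[\em (B)] Every nontrivial cylinder has index at least 1. Thus no cylinder has negative index, and those of index 0 are trivial.
\end{itemize}
\end{theorem}

In \cite{Ne} this is stated for dynamically convex forms, with (A) restricted to indices 1 and 2.

\begin{theorem}[Condition (D)]\label{D}
Suppose that $\alpha$ is dynamically separated or has no contractible Reeb orbits, and let $J$ be generic. Then for all Reeb orbits $x$ and $z$,
\[
\overline{\M}_1(x;z)\ \subseteq\ \M_1(x;z)\ \cup\ \bigcup_y\ \M_0(x;y)\times\M_0(y;z),
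\]
where $y$ runs over the orbits freely homotopic to $x$ with $\czm(y)=\czm(x)-1$. The same holds if $\alpha$ is dynamically separated up to action $A$ and $x$ has action less than $A$.
\end{theorem}

When $\xi$ has no global trivialization, the difference $\czm(x)-\czm(y)$ is measured in a trivialization along the cylinder from $x$ to $y$. To pass from these theorems to $\pa^2=0$ one also needs a gluing theorem. Nelson quotes it from \cite{HN}, and we do not revisit it.

\medskip

\noindent\textbf{Credit.} Jacobi fields coming from symmetries have long been used to control curves in symplectizations; see \cite{HWZ2, Ta06}. Letting deck transformations act on the cokernel of a cover is likewise a known device \cite{Ta96, We23}. What we add is the potential of Lemma \ref{potential}, which shows that this action is trivial. The integer $c(u)$ of Section \ref{buildings} is the normal first Chern number of \cite{We10}, and its nonnegativity goes back to \cite{HWZ2}. Lemma \ref{gap} plays the role of \cite[Lemma 2.4]{HN}, and its treatment of covers of trivial cylinders is Nelson's.

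\section{Curves, covers, and conventions}\label{background}

Let $\pi\colon TW\to\xi$ be the projection along $\pa_\tau$ and $R$. We use the metric $d\tau^2+\alpha^2+d\alpha(\pi\,\cdot,J\pi\,\cdot)$ and its Levi-Civita connection $\nabla$. For a curve $u$ we put $a=\tau\circ u$. We call $u$ \textbf{vertical} if $\pi\circ du\equiv0$. A vertical curve is a possibly branched cover of the trivial cylinder over a simple orbit, so a cylinder is vertical exactly when it is trivial.

It is convenient to let cylinders have any of the domains $Z_k=\R\times\R/k\Z$, with holomorphic coordinate $s+it$. The Cauchy--Riemann equation $u_t=Ju_s$ gives
\begin{equation}\label{CR}
u_s=a_s\,\pa_\tau-a_t\,R+\pi u_s,\qquad
u_t=a_t\,\pa_\tau+a_s\,R+\pi u_t,\qquad
\pi u_t=J\pi u_s.
\end{equation}

\subsection{Foundational facts}

The following results are standard, and all earlier proofs also rely on them.

\begin{itemize}
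\item[(F1)] \textbf{Asymptotics} \cite{HWZ1}. Each end of a curve converges exponentially, with all derivatives, to a trivial cylinder. In particular, for a cylinder $u\colon Z_k\to W$ there are $\lambda,T_\pm>0$ such that $u_s-T_\pm\pa_\tau$ and $u_t-T_\pm R$, and their derivatives, are $O(e^{-\lambda|s|})$ as $s\to\pm\infty$.

\item[(F2)] \textbf{Fredholm theory} \cite{We10, We16}. If $u$ has genus 0, one positive end $\ga_+$, and negative ends $\ga_0,\dots,\ga_n$, then in any trivialization of $u^*\xi$,
\begin{equation}\label{index}
\ind(u)=n+\czm(\ga_+)-\sum_{i=0}^n\czm(\ga_i).
\end{equation}
For a cylinder, the linearized operator is
\[
\begin{gathered}
D_u\colon W^{1,p,\delta}(u^*TW)\oplus V\to L^{p,\delta}(u^*TW),\\
D_uX=\nabla_sX+J\nabla_tX+(\nabla_XJ)u_t.
\end{gathered}
\]
Here $p>2$ and the norms carry the weight $e^{\delta|s|}$. The space $V$ is spanned by $h_\pm\pa_\tau$ and $h_\pm R$, where $h_\pm(s)$ equals 1 near $\pm\infty$ and 0 near $\mp\infty$. For small $\delta>0$ the operator $D_u$ is Fredholm of index $\ind(u)+2$. The cylinder is \textbf{regular} if $D_u$ is onto, a property independent of the small weight $\delta$.

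\item[(F3)] \textbf{Simple curves} \cite{Dr}, \cite[Appendix]{Bo}, \cite[Lecture 8]{We16}. For a comeager set of $\alpha$-compatible $J$, every nonvertical somewhere injective curve is regular and has index at least 1.

\item[(F4)] \textbf{Rotation numbers} \cite[\S 2.1]{HN}. An orbit $\ga$ with a trivialization of $\ga^*\xi$ has a rotation number $\theta\in\R$, and $\czm(\ga)=\fl{\theta}+\ce{\theta}$. The iterate $\ga^d$ has rotation number $d\theta$ in the iterated trivialization.

\item[(F5)] \textbf{Compactness} \cite{BEHWZ}. A sequence in $\M_d(x;z)$ has a subsequence converging to a connected building of arithmetic genus 0, whose only unpaired ends are a positive end at $x$ and a negative end at $z$. The building is stable: each constant component carries at least three nodal points, and no level is just a union of trivial cylinders without nodes. If there are no nodes, the indices of the components add up to $d+1$.
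\end{itemize}

\subsection{Factoring through simple curves}

The next lemma is also well known; see \cite[\S 3.2]{Ne}. For completeness we include a proof, modeled on the closed case \cite[Proposition 2.5.1]{MS}.

\begin{lemma}\label{factor}
Every curve factors as $u=v\circ\varphi$, where $v\colon\ds'\to W$ is a somewhere injective curve and $\varphi\colon\Sigma\to\Sigma'$ is holomorphic. The positive (negative) punctures of $u$ are the preimages of the positive (negative) punctures of $v$.
\end{lemma}

\begin{proof}
We use two local results of Micallef--White; see \cite[Appendix E]{MS}. First, near each point $u$ has the form $w(z^d)$ with $w$ an injective holomorphic disc. Second, two such discs with the same center either have the same image germ there or, after shrinking, meet only at the center.

Identify two points of $\ds$ when the image germs of $u$ at these points agree. By the local results the quotient $\ds'$ is a Hausdorff surface with the discs $w$ as charts. The transition maps are homeomorphisms, holomorphic off a discrete set, and hence holomorphic. Thus $u=v\circ\varphi$, with $\varphi$ the quotient map. The double points and critical points of $v$ are isolated, hence countable, so $v$ is somewhere injective.

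By (F1), $a$ is proper and has no critical points where $|a|$ is large. The same is then true of $\tau\circ v$, and $\varphi$ is proper. So each end of $\ds'$ is an annulus which is finitely covered by a punctured disc, and is therefore itself a punctured disc. Filling in the punctures gives $\Sigma'$ and extends $\varphi$. Finally, $v$ has finite energy because $u$ does.
\end{proof}

\section{Potentials and pullbacks}\label{potentials}

Until the proof of Theorem \ref{AB}, $J$ is any $\alpha$-compatible almost complex structure. Let $u\colon Z_k\to W$ be a nontrivial cylinder, write $D=D_u$, and take a small weight $\delta<\min(\lambda,2\pi/k)$. The letter $C$ denotes constants which do not depend on $(s,t)$.

\subsection{The potential of a cokernel element}

For a real function $h$ we have the Leibniz rule
\begin{equation}\label{leibniz}
D(hX)=h\,DX+h_sX+h_tJX.
\end{equation}
Translations of the domain and of $\tau$ preserve the Cauchy--Riemann equation, so
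\begin{equation}\label{jacobi}
Du_s=Du_t=D\pa_\tau=0.
\end{equation}
By (F1), these three fields belong to the domain of $D$. For any vector field $Y$ on $W$, the formula in (F2) gives $D(Y\circ u)=(\mathcal{L}_YJ)u_t$. The Reeb flow preserves $\pa_\tau$, $R$, and $\xi$, so $\mathcal{L}_RJ$ kills $\pa_\tau$ and $R$ and maps $\xi$ to itself. Therefore
\begin{equation}\label{DR}
DR\in\xi,\qquad |DR|\leq C|\pi u_s|.
\end{equation}

Let $K(u)$ be the annihilator of the image of $D$, so that $u$ is regular if and only if $K(u)=0$. Its elements are the sections $\eta$ of $u^*T^*W$ with $e^{-\delta|s|}\eta\in L^{p/(p-1)}$ such that
\begin{equation}\label{annihilate}
\int_{Z_k}\eta(DX)\,ds\,dt=0\qquad\text{for all $X$ in the domain of $D$.}
\end{equation}
Such an $\eta$ is a weak solution of the adjoint equation, a linear equation of Cauchy--Riemann type whose coefficients are bounded with all derivatives. By interior elliptic estimates, $\eta$ is smooth and $|\eta|\leq Ce^{\delta|s|}$. By unique continuation, $\eta=0$ if it vanishes on a nonempty open set.

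\begin{lemma}\label{potential}
For each $\eta\in K(u)$ there is a smooth function $f\colon Z_k\to\R$, the \textbf{potential} of $\eta$, with
\[
f_s=-\eta(R),\qquad f_t=\eta(\pa_\tau).
\]
It has the following properties.
\begin{itemize}
\item[\em (i)] As $s\to\pm\infty$, $f$ converges uniformly to a constant $f(\pm\infty)$.
\item[\em (ii)] $|\Delta f|\leq C|\nabla f|$.
\item[\em (iii)] If $f$ is constant, then $\eta=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply \eqref{annihilate} to $hX$, where $X$ is any smooth field along $u$ and $h$ has compact support. Using \eqref{leibniz} and integrating by parts, we obtain Green's identity
\begin{equation}\label{green}
\pa_s\big(\eta(X)\big)+\pa_t\big(\eta(JX)\big)=\eta(DX).
\end{equation}
We will use it for the four fields $u_s$, $u_t$, $\pa_\tau$, and $R$.

For $X=u_s$ and $X=u_t$, it says that $\eta(u_s)-i\eta(u_t)$ is a holomorphic function on $Z_k$. This function is $O(e^{\delta|s|})$ with $\delta<2\pi/k$, so its Laurent series in $e^{2\pi(s+it)/k}$ has only a constant term. The field $h_+u_s$ lies in the domain of $D$, and $D(h_+u_s)=h_+'u_s$. So \eqref{annihilate} shows that the constant $\eta(u_s)$ is zero. In the same way $\eta(u_t)=0$.

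Put $P=\eta(\pa_\tau)$ and $Q=\eta(R)$. Applying $\eta$ to \eqref{CR} now gives
\[
\eta(\pi u_s)=-a_sP+a_tQ,\qquad \eta(\pi u_t)=-a_tP-a_sQ.
\]
The vectors $\pi u_s$ and $\pi u_t$ are orthogonal and of equal length, and $\xi$ has rank 2. Writing $\eta_\xi$ for the restriction of $\eta$ to $\xi$, and adding the squares of the two equations, we find
\begin{equation}\label{key}
|\pi u_s|\,|\eta_\xi|=|\nabla a|\,\sqrt{P^2+Q^2}.
\end{equation}

For $X=\pa_\tau$, identity \eqref{green} reads $P_s+Q_t=0$, so the form $P\,dt-Q\,ds$ is closed. By (F1) we have $|\nabla a|\to T_\pm>0$ and $|\pi u_s|\leq Ce^{-\lambda|s|}$. Hence \eqref{key} shows that $P$ and $Q$ are $O(e^{-(\lambda-\delta)|s|})$. The period of our form around a circle $\{s=\mathrm{const}\}$ is independent of $s$ and tends to 0, so it vanishes. The form thus has a primitive $f$, and the exponential decay of $df$ gives (i).

For $X=R$, identity \eqref{green} reads $Q_s-P_t=\eta(DR)$, that is, $\Delta f=-\eta(DR)$. By \eqref{DR} and \eqref{key},
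\[
|\Delta f|\leq C|\pi u_s|\,|\eta_\xi|=C|\nabla a|\,|\nabla f|.
\]
Since $\nabla a$ is bounded, this proves (ii).

If $f$ is constant, then $P=Q=0$. By \eqref{key}, $\eta$ vanishes on the open set where $\pi u_s\neq0$. This set is nonempty because $u$ is nontrivial, so unique continuation gives (iii).
\end{proof}

\begin{proposition}\label{injective}
The linear functional $\ell(\eta)=f(+\infty)-f(-\infty)$ is injective on $K(u)$.
\end{proposition}

\begin{proof}
Suppose that $\ell(\eta)=0$, and normalize $f$ so that $f(\pm\infty)=0$. Choose $N$ larger than the constant $C$ in (ii), and let $\varepsilon>0$. At any critical point of $f_\varepsilon=f+\varepsilon e^{Ns}$ we have $|\nabla f|=\varepsilon Ne^{Ns}$, and therefore
\[
\Delta f_\varepsilon\geq\varepsilon N(N-C)e^{Ns}>0.
\]
So the maximum of $f_\varepsilon$ on $\{|s|\leq S\}$ is attained on the boundary. Letting $\varepsilon\to0$ and then $S\to\infty$ gives $f\leq0$. The same argument applies to $-f$. Thus $f=0$, and $\eta=0$ by (iii).
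\end{proof}

\subsection{Covers of regular cylinders}

\begin{proposition}\label{covers}
Let $v\colon Z_1\to W$ be a regular nontrivial cylinder and let $\varphi\colon Z_k\to Z_1$ be the natural projection. Then $u=v\circ\varphi$ is regular.
\end{proposition}

\begin{proof}
Choose a weight $\delta$ which is small enough for both $u$ and $v$. Let $\eta\in K(u)$ have potential $f$, and let $\sigma(s,t)=(s,t+1)$. Since $u\circ\sigma=u$, the section $\eta\circ\sigma$ also lies in $K(u)$. Its potential is $f\circ\sigma$, which has the same limits as $f$. By Proposition \ref{injective}, $\eta\circ\sigma=\eta$.

Hence $\eta=\eta'\circ\varphi$ for a section $\eta'$ of $v^*T^*W$, which satisfies the same weighted integrability condition. For every $X$ in the domain of $D_v$,
\[
k\int_{Z_1}\eta'(D_vX)\,ds\,dt=\int_{Z_k}\eta\big(D_u(X\circ\varphi)\big)\,ds\,dt=0.
\]
So $\eta'\in K(v)=0$, and therefore $\eta=0$.
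\end{proof}

\begin{proof}[Proof of Theorem \ref{AB}]
Let $u$ be a nontrivial cylinder, and write $u=v\circ\varphi$ as in Lemma \ref{factor}. Then $v$ has genus 0, one positive end, and one negative end, and it is nontrivial. In suitable coordinates $\varphi$ is a map of the sphere with $\varphi^{-1}(0)=\{0\}$ and $\varphi^{-1}(\infty)=\{\infty\}$, hence a monomial. After reparametrization it is the projection $Z_k\to Z_1$. By (F3), $v$ is regular, and (A) follows from Proposition \ref{covers}.

By (A), the kernel of $D_u$ has dimension $\ind(u)+2$. It contains $u_s$, $u_t$, and $\pa_\tau$, which are linearly independent at any point where $\pi u_s\neq0$. Hence $\ind(u)\geq1$. Trivial cylinders have index 0 by \eqref{index}, and (B) follows.
\end{proof}

\section{Banishing bad buildings}\label{buildings}

From now on $J$ is generic. We show that a component with extra contractible ends lowers the Conley--Zehnder index by at least 3. An index 2 cylinder has no room for such a component in its limit.

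\subsection{One inequality for all covers}

Let $u$ be a genus 0 curve with one positive end $\ga_+$ and negative ends $\ga_0,\dots,\ga_n$, where $n\geq0$. Trivialize $u^*\xi$, and let $\theta_+,\theta_0,\dots,\theta_n$ be the rotation numbers of the ends. Let $e(u)$ be the number of ends whose rotation number is an integer, and put
\[
c(u)=n+\fl{\theta_+}-\sum_{i=0}^n\ce{\theta_i}.
\]
By (F4), an orbit has $\czm=2\fl{\theta}=2\ce{\theta}$ if $\theta\in\Z$, and $\czm=2\fl{\theta}+1=2\ce{\theta}-1$ otherwise. So \eqref{index} becomes
\begin{equation}\label{cN}
\ind(u)=2c(u)+2-e(u).
\end{equation}
Since $e(u)$ counts the ends with even $\czm$, this shows that $c(u)$ does not depend on the trivialization.

\begin{lemma}\label{chern}
If $u$ is not vertical, then $c(u)\geq0$. If moreover $\theta_+$ and $\theta_0$ are integers, then $c(u)\geq1$.
\end{lemma}

\begin{proof}
Write $u=v\circ\varphi$ as in Lemma \ref{factor}, and let $k=\deg\varphi$. The curve $v$ is nonvertical of genus 0, with one positive end and, say, $n'+1$ negative ends. By (F3) and \eqref{cN}, $2c(v)\geq e(v)-1$. Hence $c(v)\geq0$, and $c(v)\geq1$ if $e(v)\geq2$.

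Trivialize $v^*\xi$, with rotation numbers $\theta'_+,\theta'_0,\dots,\theta'_{n'}$, and pull the trivialization back to $u^*\xi$. Then $\theta_+=k\theta'_+$. If the $i$-th negative end of $u$ covers the $j$-th negative end of $v$ with degree $d_i$, then $\theta_i=d_i\theta'_j$, and the degrees over each $j$ add up to $k$. The punctured domains have Euler characteristics $-n$ and $-n'$, so the Riemann--Hurwitz formula gives $n\geq kn'$. Together with
\begin{equation}\label{round}
\fl{k\theta'_+}\geq k\fl{\theta'_+},\qquad \ce{d_i\theta'_j}\leq d_i\ce{\theta'_j},
\end{equation}
this yields $c(u)\geq kc(v)\geq0$.

Now suppose that $\theta_+$ and $\theta_0$ are integers. If the two corresponding rotation numbers of $v$ are integers too, then $c(v)\geq1$. If one of them is not, then the corresponding inequality in \eqref{round} is strict. In both cases $c(u)\geq1$.
\end{proof}

\begin{lemma}\label{gap}
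Suppose that $\xi$ is globally trivialized and that (S1) and (S2) hold for the ends of $u$. If $n\geq1$ and $\ga_1,\dots,\ga_n$ are contractible, then
\[
\czm(\ga_+)-\czm(\ga_0)\geq3.
\]
\end{lemma}

\begin{proof}
If $u$ is vertical, then $\ga_+=\ga^k$ and $\ga_0=\ga^l$ for a simple orbit $\ga$, and $k>l$ because $n\geq1$. Capping off $\ga_1,\dots,\ga_n$ with discs gives a free homotopy from $\ga_+$ to $\ga_0$. So (S2) applies.

If $u$ is not vertical, use the global trivialization. By (S1), $\ce{\theta_i}\geq2$ for $i\geq1$, and hence
\[
\fl{\theta_+}-\ce{\theta_0}\geq c(u)+n\geq c(u)+1.
\]
Let $r$ be the number of nonintegers among $\theta_+$ and $\theta_0$. Then
\[
\czm(\ga_+)-\czm(\ga_0)=2\big(\fl{\theta_+}-\ce{\theta_0}\big)+r\geq2c(u)+2+r.
\]
By Lemma \ref{chern} we have $c(u)\geq0$, and $c(u)\geq1$ if $r=0$. So the right side is at least 3.
\end{proof}

\subsection{The path through a building}

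\begin{proof}[Proof of Theorem \ref{D}]
Consider a limit of cylinders in $\M_1(x;z)$, as in (F5). Form the graph whose vertices are the components of the building, and whose edges are the nodes and the pairs of matched ends. The genus is 0, so this graph is a tree.

We first recall why there are no nodes. Suppose there are $N$ nonconstant components, $G$ constant components, $E$ pairs of matched ends, and $\nu$ nodes, so that $E+\nu=N+G-1$. By Stokes' theorem every nonconstant component has a positive end, and only one positive end is unmatched. Hence $E\geq N-1$ and $\nu\leq G$. Stability gives $3G\leq2\nu$. It follows that $G=\nu=0$ and that each component has exactly one positive end. By Stokes' theorem again, no orbit in the building has larger action than $x$.

Let $u_1,\dots,u_m$ be the path in the tree from the component with the unmatched end $x$ to the component with the unmatched end $z$. As each component has only one positive end, the path descends one level at each step. Write $x=y_0,y_1,\dots,y_m=z$ for the orbits along it, so that $u_i$ runs from $y_{i-1}$ to $y_i$. Any other negative end of $u_i$ is the top of a subtree with no unmatched ends. The components of this subtree glue to a disc, so the orbit at that end is contractible.

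We claim that every $u_i$ is a cylinder. If there are no contractible orbits, this has just been shown. Otherwise $\alpha$ is dynamically separated, at least up to an action exceeding that of $x$. In the global trivialization,
\[
\sum_{i=1}^m\big(\czm(y_{i-1})-\czm(y_i)\big)=\czm(x)-\czm(z)=2.
\]
If $u_i$ is a cylinder, the $i$-th term equals $\ind(u_i)$, which is nonnegative by Theorem \ref{AB}(B). If $u_i$ is not a cylinder, the $i$-th term is at least 3 by Lemma \ref{gap}. The second case therefore cannot occur, which proves the claim.

So the path is the whole tree, and each level is a single cylinder. By stability these cylinders are nontrivial, so each has index at least 1 by Theorem \ref{AB}(B). Their indices add up to 2. Either $m=1$ and the limit lies in $\M_1(x;z)$, or $m=2$ and $(u_1,u_2)\in\M_0(x;y_1)\times\M_0(y_1;z)$. In the latter case $y_1$ is freely homotopic to $x$, and $\czm(y_1)=\czm(x)-1$ by \eqref{index}.
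\end{proof}

\end{document}
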